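\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\title{Abelianizations of Lagrangian mapping class groups via bounding pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Mgb}{\mathcal{M}_{g,1}}
\newcommand{\Igb}{\mathcal{I}_{g,1}}
\newcommand{\Sg}{\Sigma_g}
\newcommand{\Sgb}{\Sigma_{g,1}}
\newcommand{\Lg}{\mathcal{L}_g}
\newcommand{\Lgb}{\mathcal{L}_{g,1}}
\newcommand{\ILg}{\mathcal{IL}_g}
\newcommand{\ILgb}{\mathcal{IL}_{g,1}}
\newcommand{\ur}{urSp(2g)}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Sakasai determined the abelianizations of the two Lagrangian mapping class
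groups of a surface of genus $g\ge 3$ by a case-by-case computation inside
Johnson's abelianization of the Torelli group. We give a short proof that
needs neither this computation nor Johnson's theorem. It works directly with
bounding pair maps, and it includes the exceptional genus $3$ and the
surjectivity statements on second homology. For closed surfaces it also
supplies a $(g-1)$-torsion summand missing from the earlier statement.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sg$ denote the closed oriented surface of genus $g\ge 3$, and $\Sgb$
the complement of an open disk in it. The two surfaces have the same first
homology $H$, with intersection pairing $a\cdot b$. Choose a symplectic basis
$x_1,\dots,x_g,y_1,\dots,y_g$ with $x_i\cdot y_i=1$, and let $L$ be the
Lagrangian submodule spanned by the $x_i$. The pairing identifies $H/L$ with
the dual $L^\ast$. We write $\bar a\in L^\ast$ for the image of $a\in H$.

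The mapping class group $\Mgb$ of $\Sgb$, relative to the boundary, contains
the {\it Lagrangian mapping class groups}
\[
\Lgb=\{f\mid f_\ast(L)=L\},\qquad
\ILgb=\{f\mid f_\ast|_L=\mathrm{id}_L\}.
\]
Both contain the {\it Torelli group} $\Igb$, the kernel of the action on $H$.
The same conditions define subgroups $\Lg$ and $\ILg$ of the mapping class
group $\Mg$ of $\Sg$.

These groups arise in the theory of finite-type invariants of $3$-manifolds
(see \cite{levine,chm}). Hirose \cite{hirose} studied generators of $\Lg$, and
Levine \cite{levine} constructed a surjection
$\ILgb\to\wedge^3L^\ast\oplus L^\ast$. The abelianizations were computed by
Sakasai \cite[Theorems 3.3, 5.1, 6.1 and 6.2]{sakasai}, whose proof is the only
one we know of. It starts from Johnson's description of $H_1(\Igb)$ by Boolean
polynomials \cite{joIII}, which in turn rests on the determination of the
kernel of the Johnson homomorphism \cite{joII} (reproved in \cite{pu-kernel}).
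The coinvariants are read off from a table of $26$ cases, and a connecting
homomorphism is controlled by abelian cycles. In genus $3$, Morita's extended
Johnson homomorphism and its values on the handlebody group \cite{bbb} are
also needed.

The proof below uses none of these. Its inputs are the generation of $\Igb$ by
bounding pair maps and a few standard constructions, all listed in
Section~\ref{sec:prelim}. Two observations do most of the work. First, modulo
commutators with Torelli elements, the twist along a nonseparating curve with
class in $L$ depends only on that class (Lemma~\ref{lem:central}). Second,
modulo separating twists, a bounding pair map depends linearly on the class of
its curves, and a short polarization argument yields linearity in a second
variable (Lemma~\ref{lem:form}).

The relations that we use are classical (see \cite{jo-gen,pu-pres}). The
lantern argument for the order of a separating twist goes back to Johnson
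\cite{joIII}, as does the device of proving generation by checking invariance
under elementary moves \cite{joII}. Lemma~\ref{lem:central} is close in spirit
to \cite[Theorem 2]{levine}. Approaches by generators and relations to the
homology of the Torelli group itself are due to van den Berg \cite{vdb} and
Minahan--Putman \cite{mp}.

After the preliminaries, the paper proceeds as follows.
\begin{itemize}
\item Section~\ref{sec:IL}: the group $H_1(\ILgb)$ (Theorem~\ref{thm:IL}).
\item Section~\ref{sec:L}: the group $H_1(\Lgb)$, and the surjection from
$H_2(\Lgb)$ to $H_2(\Lgb/\Igb)$ (Theorem~\ref{thm:L}).
\item Section~\ref{sec:closed}: closed surfaces (Theorems~\ref{thm:ILclosed}
and~\ref{thm:Lclosed}).
\end{itemize}
The statements are those of Sakasai, except that Theorem~\ref{thm:ILclosed}
corrects \cite[Theorem 6.1]{sakasai}; see Remark~\ref{rem:correction}. We do
not revisit his computation of the second homology of the matrix group
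$\Lgb/\Igb$ or his results in higher degrees, on which these theorems do not
depend.

\section{Lagrangian mapping class groups and the Torelli group}\label{sec:prelim}

The action on $H$ gives exact sequences
\begin{gather}
1\longrightarrow\Igb\longrightarrow\ILgb\longrightarrow S^2L\longrightarrow1,
\label{seq:IL}\\
1\longrightarrow\Igb\longrightarrow\Lgb\longrightarrow
\ur=S^2L\rtimes GL(g,\Z)\longrightarrow1,\label{seq:L}
\end{gather}
where $\ur$ is the stabilizer of $L$ in $Sp(2g,\Z)$ and $S^2L\subset L\otimes L$
is the group of symmetric tensors. The latter is generated by the elements
$v^2=v\otimes v$ with $v\in L$ primitive. Such an element acts on $H$ as a
transvection along $v$, induced by a Dehn twist along a curve of class $v$.

Call a symplectic basis $(x_i,y_i)$ {\it adapted} if $x_1,\dots,x_g$ is a
positive basis of $L$, for a fixed orientation of $L$. We put
$W_i=\spn{x_i,y_i}$. Since elementary matrices generate $SL(g,\Z)$, any two
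adapted bases are connected by the action of $S^2L$ and by the moves
\[
E_{ij}:\quad y_i\mapsto y_i+y_j,\qquad x_j\mapsto x_j-x_i\qquad(i\ne j)
\]
and their inverses. Any $b\in H$ with $\bar b$ primitive is the vector $y_1$ of
an adapted basis: choose $x_1\in L$ with $x_1\cdot b=1$, and continue in
$\spn{x_1,b}^\perp$, which meets $L$ in a Lagrangian.

A {\it plane} will mean a submodule $\spn{a,b}$ with $a\cdot b=1$. For
submodules of $H$, the sign $\oplus$ denotes an orthogonal sum. For example,
\begin{equation}\label{eq:swap}
\spn{x_i+y_j,y_i}\oplus\spn{x_j+y_i,y_j}=W_i\oplus W_j .
\end{equation}

\begin{lem}\label{lem:plane}
Every plane $W$ equals $\spn{x_1+u,y_1}$ for some adapted basis and some
$u\in W_1^\perp$.
\end{lem}
\begin{proof}
For a prime $r$ the pairing vanishes modulo $r$ on $L+rH$, so
$W\not\subset L+rH$. By the elementary divisor theorem, some $b\in W$ has
$\bar b$ primitive. Write $W=\spn{a,b}$ with $a\cdot b=1$, take an adapted basis
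with $y_1=b$, and subtract a multiple of $y_1$ from $a$.
\end{proof}

Let $T_\gamma$ be the Dehn twist along $\gamma$, and let $U\subset H$ be a
nonzero submodule on which the pairing is unimodular. A {\it separating twist
of type $U$} is the twist along the boundary of a subsurface with connected
boundary and first homology $U$. For primitive $c\in U^\perp$, a {\it bounding
pair map of type $(U,c)$} is a product $T_\gamma T_{\gamma'}^{-1}$, where
$\gamma\cup\gamma'$ is the boundary of a connected subsurface with first
homology $U\oplus\Z c$, and $\gamma$ represents $c$ when given the boundary
orientation. Maps of all these types exist, because $\Mgb\to Sp(2g,\Z)$ is
onto, and they lie in $\Igb$. We use the following facts.

\smallskip\noindent
(F1) {\it Generation} \cite{powell,jo-gen} (see also \cite{hm}). The bounding
pair maps of types $(W,c)$, with $W$ a plane, generate $\Igb$.

\smallskip\noindent
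(F2) {\it Change of coordinates} \cite{jo-conj}. Homologous nonseparating curves
lie in one $\Igb$-orbit. Two separating twists, or two bounding pair maps, of
the same type are conjugate in $\Igb$.

\smallskip\noindent
(F3) {\it The lantern relation} \cite{jo-gen}, \cite[Section 5.1]{fm}. A
four-holed sphere with boundary $\delta,\gamma_1,\gamma_2,\gamma_3$ contains
curves $\gamma_i'$ such that $\delta,\gamma_i,\gamma_i'$ bound a pair of pants
and $T_\delta=\prod_{i=1}^3T_{\gamma_i'}T_{\gamma_i}^{-1}$.

\smallskip\noindent
(F4) {\it The Birman exact sequence} \cite[Section 4.2]{fm}. Suppose that capping
a boundary component $\delta$ of a surface gives a surface $\widehat\Sigma$ of
genus at least $2$. The kernel of the induced map of mapping class groups is a
central extension of $\pi_1(\widehat\Sigma)$ by $\spn{T_\delta}$. A simple loop
lifts to $T_\gamma T_{\gamma'}^{-1}$, where $\gamma,\gamma'$ are its push-offs
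to the two sides of $\delta$.

\smallskip\noindent
(F5) {\it The Johnson homomorphism} \cite{jo-tau}. There is an
$\Mgb$-equivariant homomorphism $\tau:\Igb\to\wedge^3H$ which kills separating
twists and sends a bounding pair map of type $(\spn{a,b},c)$, $a\cdot b=1$, to
$a\wedge b\wedge c$. For $\xi\in\pi=\pi_1(\Sgb)$, based on the boundary, the
class of $h(\xi)\xi^{-1}$ in $[\pi,\pi]/[\pi,[\pi,\pi]]\cong\wedge^2H$ is, up to
sign, the contraction of $\tau(h)$ with the homology class of $\xi$.

\smallskip\noindent
(F6) {\it The Birman--Craggs homomorphisms} \cite{bc,jo-quad}, needed only for
$g=3$. Let $q:H\to\Z_2$ satisfy $q(a+b)=q(a)+q(b)+a\cdot b$ and have Arf
invariant $\sum_iq(x_i)q(y_i)=0$. There is a homomorphism $\rho_q:\Igb\to\Z_2$,
factoring through the Torelli group of $\Sg$, whose value on a separating twist
of type $\spn{a,b}$ is $q(a)q(b)$. For $f\in\Mgb$ one has
$\rho_q(fhf^{-1})=\rho_{q\circ f_\ast}(h)$.

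\smallskip
No description of the kernel of $\tau$ or of $\rho_q$ is needed.

\section{The first homology of $\ILgb$}\label{sec:IL}

We work in the abelian group
\[
C=\Igb/[\ILgb,\Igb]=H_1(\Igb)_{S^2L}.
\]
By (F2), separating twists and bounding pair maps define elements $t(U)$ and
$p(U,c)$ of $C$. They do not change when an element of $S^2L$ is applied to
$U$ and $c$. By definition, $p(U,c)$ depends on $U$ only through $U\oplus\Z c$.
Exchanging the two curves of a pair, or inserting a third between them, gives
\begin{equation}\label{eq:p}
p(U,-c)=-p(U,c),\qquad p(U\oplus U',c)=p(U,c)+p(U',c).
\end{equation}

\begin{lem}\label{lem:central}
If $c\in L$, then $p(U,c)=0$. Moreover, there is an exact sequence
\[
0\longrightarrow C\longrightarrow H_1(\ILgb)\longrightarrow S^2L
\longrightarrow0 .
\]
\end{lem}
\begin{proof}
The group $G=\ILgb/[\ILgb,\Igb]$ is a central extension of $S^2L$ by $C$. Let
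$\gamma$ be a nonseparating curve with class in $L$. By (F2), the image of
$T_\gamma$ in $G$ depends only on this class, which proves the first assertion.
As $\ILgb$ fixes the class, the image is also central. These twists and $C$
generate $G$, so $G$ is abelian and equals $H_1(\ILgb)$.
\end{proof}

By the five-term sequence of \eqref{seq:IL}, the lemma also shows that
$H_2(\ILgb)\to H_2(S^2L)$ is onto.

\begin{lem}\label{lem:sep}
Let $W$ and $W'$ be orthogonal planes. Then $2t(W)=0$ and
$t(W\oplus W')=t(W)+t(W')$. If $g\ge4$ or $W\cap L\neq0$, then $t(W)=0$.
\end{lem}
\begin{proof}
Apply (F3) outside a one-holed torus with homology $W$ and boundary $\delta$.
Let $c,d$ be orthogonal and part of a basis of $W^\perp$. We can take the
$\gamma_i$, with their boundary orientations, to represent $c,d,-c-d$. This
gives
\[
t(W)=p(W,c+d)-p(W,c)-p(W,d).
\]
Replacing $c,d$ by $-c,-d$ shows that $t(W)=-t(W)$. If $g\ge4$ or
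$W\cap L\ne0$, the summand $L\cap W^\perp$ has rank at least $2$. Choosing
$c,d$ in it, we get $t(W)=0$ from Lemma~\ref{lem:central}.

Now let $\gamma_3$ bound a one-holed torus with homology $W'$, and let
$\gamma_1,\gamma_2$ be nonseparating, with classes $c,-c$. The first two factors
in (F3) cancel in $C$ by \eqref{eq:p}, leaving $t(W)=t(W\oplus W')-t(W')$.
\end{proof}

Let $K\subset C$ be generated by the $t(W)$ for all planes $W$, so that $K=0$
for $g\ge4$. Apply (F4) to the complement of a one-holed torus with homology
$W$. Since nonseparating simple loops generate $\pi_1(\widehat\Sigma)$, we obtain
a homomorphism $\pi_1(\widehat\Sigma)\to C/K$, and it factors through
$H_1(\widehat\Sigma)=W^\perp$. Thus $c\mapsto p(W,c)$ extends from primitive
vectors to a homomorphism
\[
p(W,\,\cdot\,):W^\perp\longrightarrow C/K .
\]

Fix a plane $W=\spn{a,b}$ with $a\cdot b=1$. For $u,c\in W^\perp$ put
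$W(u)=\spn{a+u,b}$ and $c_u=c+(c\cdot u)b$. The map $c\mapsto c_u$ is an
isomorphism $W^\perp\to W(u)^\perp$.

\begin{lem}\label{lem:form}
The function $F(u,c)=p(W(u),c_u)-p(W,c)$ is an alternating bilinear form on
$W^\perp$ with values in $C/K$.
\end{lem}
\begin{proof}
It is linear in $c$, and $F(0,c)=0$. We have $c_{u+c}=c_u$ and
$W(u+c)\oplus\Z c_u=W(u)\oplus\Z c_u$. Hence $F(u+c,c)=F(u,c)$ for primitive
$c$, and by iteration and linearity for all $c$. In particular $F(c,c)=0$, and
\[
0=F(u+c,u+c)=F(u+c,u)+F(u+c,c)=F(c,u)+F(u,c).
\]
So $F$ is linear in $u$ as well.
\end{proof}

Compose $\tau$ with the projection $\wedge^3H\to\wedge^3L^\ast$ and with the map
$a\wedge b\wedge c\mapsto(a\cdot b)\bar c+(b\cdot c)\bar a+(c\cdot a)\bar b$, as
in \cite[Theorem 1]{levine}. Since $\ILgb$ acts trivially on $L^\ast$, we obtain
an $\Lgb$-equivariant homomorphism
\begin{equation}\label{eq:J}
\J:C\longrightarrow\wedge^3L^\ast\oplus L^\ast,\qquad
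p(\spn{a,b},c)\longmapsto(\bar a\wedge\bar b\wedge\bar c,\ \bar c).
\end{equation}

\begin{lem}\label{lem:free}
The map $\J$ induces an isomorphism $C/K\cong\wedge^3L^\ast\oplus L^\ast$.
\end{lem}
\begin{proof}
We compute in $C/K$. Given an adapted basis, let $F_i$ be the form of
Lemma~\ref{lem:form} for $(a,b)=(x_i,y_i)$. For distinct $i,j,k$ put
\[
\phi_{ijk}=F_i(y_j,y_k),\qquad \alpha_k=p(W_i,y_k).
\]
By \eqref{eq:swap} and \eqref{eq:p} we have $\phi_{ijk}=-\phi_{jik}$, so
$\phi_{ijk}$ is antisymmetric in all three indices.

The element $\alpha_k$ does not depend on $i$. Indeed, the move $E_{ij}$ changes
$p(W_j,y_k)$ by $F_j(-x_i,y_k)=F_j(y_k,x_i)$, which vanishes by
Lemma~\ref{lem:central}. The move preserves $W_i\oplus W_j$, so by \eqref{eq:p}
it does not change $p(W_i,y_k)$ either. But the sequence of moves
$E_{ij},E_{ji}^{-1},E_{ij}$ interchanges $W_i$ and $W_j$.

Next, the span $N$ of all the $\alpha$'s and $\phi$'s is the same for every
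adapted basis. It suffices to consider a move $E_{ij}$, and we have just seen
that this fixes $\alpha_k$ for $k\ne i,j$. Each of the other generators is, up to
sign, a value of $p(W_l,\,\cdot\,)$ or of $F_l$ with $l\ne i,j$, and these maps
are unaffected by the move. By linearity, the $\alpha$'s and $\phi$'s therefore
transform like the corresponding basis vectors of $L^\ast$ and $\wedge^3L^\ast$,
and their span is unchanged.

Since $p(W_1,x_k)=0$, it follows that $N$ contains all values of
$p(W_1,\,\cdot\,)$, for every adapted basis. Each $F_1(x_j,c)$ is a difference
of two such values, because $E_{j1}^{-1}$ turns $W_1$ into $\spn{x_1+x_j,y_1}$.
As $F_1(y_j,y_k)\in N$ too, Lemma~\ref{lem:form} shows that $N$ contains all
values of $F_1$. Hence it contains all values of
$p(\spn{x_1+u,y_1},\,\cdot\,)$ for $u\in W_1^\perp$. By Lemma~\ref{lem:plane}
and (F1), $N=C/K$.

Finally, $\J(\alpha_k)=(0,\bar y_k)$ and
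$\J(\phi_{ijk})=(-\bar y_i\wedge\bar y_j\wedge\bar y_k,0)$. So $\J$ takes the
generators $\alpha_k$ and $\phi_{ijk}$ $(i<j<k)$ to a basis.
\end{proof}

This determines $C$ for $g\ge4$. The same method finds $K$ in genus $3$.

\begin{lem}\label{lem:torsion}
If $g=3$, then $K\cong\wedge^2(L^\ast\otimes\Z_2)$. There is a homomorphism
$\beta:C\to\Z_2^3$, whose components are sums of maps $\rho_q$, which is
bijective on $K$.
\end{lem}
\begin{proof}
Take an adapted basis and let $\{i,j,l\}=\{1,2,3\}$. Put
\[
f_l(u)=t(\spn{x_l+u,y_l})\quad(u\in W_l^\perp),\qquad s_{li}=f_l(y_i).
\]
Lemma~\ref{lem:sep} and \eqref{eq:swap} give $f_l(0)=0$ and $s_{ij}=s_{ji}$. We
claim that
\begin{equation}\label{eq:add}
f_l(u+v)=f_l(u)+f_l(v)\qquad(u\in W_i,\ v\in W_j).
\end{equation}
Write $v=nb$ and $W_j=\spn{a,b}$ with $a\cdot b=1$. Then
\[
\spn{x_l+u+v,y_l}\oplus\spn{a+ny_l,b}=\spn{x_l+u,y_l}\oplus W_j .
\]
By Lemma~\ref{lem:sep}, $f_l(u+v)-f_l(u)$ is independent of $u$, which proves
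the claim.

The move $E_{ij}$ fixes $s_{lj}$ and replaces $s_{li}$ by $s_{li}+s_{lj}$. It
replaces $s_{ji}$ by $f_j(y_i-x_i)$, which equals $s_{ji}$ by invariance under
transvections along $x_i$. So the span $N'$ of $s_{12},s_{13},s_{23}$ is the same
for every adapted basis. For $u\in W_2$, the vector $u+y_3$ is the vector $y_2$
of an adapted basis with the same $x_1,y_1$. Hence
$f_1(u)=f_1(u+y_3)-f_1(y_3)$ lies in $N'$. The same holds for $u\in W_3$, and
then for all $u\in W_1^\perp$ by \eqref{eq:add}. Lemma~\ref{lem:plane} gives
$N'=K$.

For $k=1,2,3$, consider the four quadratic forms $q$ of Arf invariant $0$ with
$q(x_m)=\delta_{mk}$ for all $m$. They satisfy $q(y_k)=0$ and take arbitrary
values on the other two $y_m$. The group $\mathcal{IL}_{3,1}$ permutes these
forms, so the sum $\beta_k$ of their $\rho_q$ is defined on $C$. By (F6),
\[
\beta_k(s_{ij})=\sum_q\bigl(q(x_i)+q(y_j)\bigr)q(y_i)=
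\begin{cases}1&(k=l),\\0&(k=i,j).\end{cases}
\]
Since $2K=0$, the three $s_{ij}$ form a $\Z_2$-basis of $K$, which we match with
the $\bar y_i\wedge\bar y_j$. Take $\beta=(\beta_1,\beta_2,\beta_3)$.
\end{proof}

The groups $C/K$ and $S^2L$ are free abelian, so the lemmas combine to give the
following.

\begin{thm}\label{thm:IL}
$H_1(\ILgb)\cong\begin{cases}
\wedge^3L^\ast\oplus L^\ast\oplus\wedge^2(L^\ast\otimes\Z_2)\oplus S^2L&(g=3),\\
\wedge^3L^\ast\oplus L^\ast\oplus S^2L&(g\ge4).\end{cases}$
\end{thm}

\section{The first and second homology of $\Lgb$}\label{sec:L}

\begin{thm}\label{thm:L}
$(1)$ $H_1(\Lgb)\cong\Z_2\oplus\Z_2$ if $g=3$, and $H_1(\Lgb)\cong\Z_2$ if
$g\ge4$.

$(2)$ The map $H_2(\Lgb)\to H_2(\ur)$ is onto for every $g\ge3$.
\end{thm}
\begin{proof}
The five-term sequence of \eqref{seq:L} reads
\[
H_2(\Lgb)\to H_2(\ur)\to C_{GL(g,\Z)}\to H_1(\Lgb)\to H_1(\ur)\to0 .
\]
In $(S^2L)_{GL(g,\Z)}$ all the generators $v^2$ are equal, and the identity
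\[
(x_1+x_2+x_3)^2+x_1^2+x_2^2+x_3^2=(x_1+x_2)^2+(x_1+x_3)^2+(x_2+x_3)^2
\]
shows that they vanish. Thus $H_1(\ur)\cong H_1(GL(g,\Z))\cong\Z_2$.

With distinct indices, $E_{ij}$ changes $s_{li}$ by $s_{lj}$, changes $\bar y_i$
by $\bar y_j$, and changes $\bar y_i\wedge\bar y_k\wedge\bar y_l$ by
$\bar y_j\wedge\bar y_k\wedge\bar y_l$. So the coinvariants of $K$ and $L^\ast$
vanish, as do those of $\wedge^3L^\ast$ when $g\ge4$. By Lemma~\ref{lem:free},
this proves the theorem for $g\ge4$.

Let $g=3$. Then $GL(3,\Z)$ acts on $\wedge^3L^\ast\cong\Z$ by the determinant, so
$C_{GL(3,\Z)}\cong\Z_2$. It suffices to find a homomorphism
$\psi:\mathcal{L}_{3,1}\to\Z_2$ that is nonzero on $\mathcal{I}_{3,1}$, since
$C_{GL(3,\Z)}\to H_1(\mathcal{L}_{3,1})$ is then split injective.

As in \cite{levine}, let $\pi_L$ be the kernel of $\pi\to L^\ast$. Because $\pi$
is free, the five-term sequence of this map gives an exact sequence of
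$\mathcal{L}_{3,1}$-modules
\[
0\longrightarrow\wedge^2L^\ast\longrightarrow\pi_L/[\pi,\pi_L]
\longrightarrow L\longrightarrow0,
\]
whose first map is given by commutators. It stays exact modulo $2$, and
contraction with a generator of $\wedge^3L^\ast$ then identifies the two outer
terms equivariantly. Hence $\mathcal{L}_{3,1}$ acts on the middle term modulo $2$
by matrices $\left(\begin{smallmatrix}A&B\\0&A\end{smallmatrix}\right)$ with
$3\times3$ blocks. The function
\[
\psi=\operatorname{tr}(A^{-1}B)\in\Z_2
\]
is additive on products of such matrices. Let $h\in\mathcal{I}_{3,1}$, and let
$n\,\bar y_1\wedge\bar y_2\wedge\bar y_3$ be the first component of $\J(h)$. By
(F5) we have $A=I_3$ and $B=nI_3$, so $\psi(h)=3n\equiv n\pmod 2$. The value
$n=1$ occurs by Lemma~\ref{lem:free}.
\end{proof}

\begin{remark}
By (F2), a bounding pair map is the commutator of a Dehn twist and a Torelli
element. So $H_1(\Igb)_{Sp(2g,\Z)}=0$ by (F1), and both
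$H_2(\mathcal{M}_{3,1})$ and $H_2(\mathcal{M}_3)$ surject onto
$H_2(Sp(6,\Z))$, which is $\Z\oplus\Z_2$ by Stein \cite{stein}. By
Korkmaz--Stipsicz \cite{ks}, each of the two groups is $\Z$ or $\Z\oplus\Z_2$,
hence the latter. This deduction is the one in \cite[Remark 5.2]{sakasai}.
\end{remark}

\section{Results for closed surfaces}\label{sec:closed}

Let $\Pi\subset\Igb$ be the kernel of $\Mgb\to\Mg$. Then $H_1(\ILg)$ and
$H_1(\Lg)$ are the quotients of $H_1(\ILgb)$ and $H_1(\Lgb)$ by the images of
$\Pi$. By (F4), $\Pi$ is generated by the boundary twist and by bounding pair
maps of types $(W_i^\perp,c)$ with $c=x_i$ or $y_i$. Equations \eqref{eq:p} and
\eqref{eq:J} give
\[
\J\bigl(p(W_i^\perp,c)\bigr)=\sum_{j\ne i}\J\bigl(p(W_j,c)\bigr)
=\bigl(0,(g-1)\bar c\bigr).
\]
As $\tau$ kills the boundary twist, we obtain
\begin{equation}\label{eq:push}
\J(\Pi)=0\oplus(g-1)L^\ast .
\end{equation}

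\begin{thm}\label{thm:ILclosed}
We have
\[
H_1(\ILg)\cong\begin{cases}
\wedge^3L^\ast\oplus(L^\ast\otimes\Z_2)\oplus\wedge^2(L^\ast\otimes\Z_2)
\oplus S^2L&(g=3),\\
\wedge^3L^\ast\oplus(L^\ast\otimes\Z_{g-1})\oplus S^2L&(g\ge4).\end{cases}
\]
\end{thm}
\begin{proof}
The image of $\Pi$ lies in the summand $C$ of $H_1(\ILgb)$. For $g\ge4$ the map
$\J$ is an isomorphism on $C$, and for $g=3$ the map $(\J,\beta)$ is. Since
$\beta(\Pi)=0$ by (F6), the result follows from \eqref{eq:push}.
\end{proof}

\begin{thm}\label{thm:Lclosed}
For every $g\ge3$, we have $H_1(\Lg)\cong H_1(\Lgb)$, and the map
$H_2(\Lg)\to H_2(\ur)$ is onto.
\end{thm}
\begin{proof}
The image of $\Igb$ in $H_1(\Lgb)$ is zero for $g\ge4$. For $g=3$ it is detected
by $\psi$, which vanishes on $\Pi$ by \eqref{eq:push}. The second assertion
follows from Theorem~\ref{thm:L}, because $\Lgb\to\ur$ factors through $\Lg$.
\end{proof}

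\begin{remark}\label{rem:correction}
The summand $L^\ast\otimes\Z_{g-1}$ is absent from \cite[Theorem 6.1]{sakasai}.
The proof there quotes from \cite{levine} that $\Pi$ maps onto $L^\ast$, whereas
its image is $(g-1)L^\ast$ by \eqref{eq:push}. The summand has a familiar source:
on the Torelli group of a closed surface, the contraction of $\tau$ is still
defined with values in $H\otimes\Z_{g-1}$, where it gives the Chillingworth class
\cite{jo-tau}.
\end{remark}

\end{document}
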